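# The Calderón problem for polyharmonic operators with Gevrey perturbations of all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear Calderón problem for $\Delta^m+Q$, $m\ge2$, in dimension $n\ge3$. Earlier uniqueness results in these dimensions require $Q$ to have order at most $m$. We prove that the Cauchy data determine every perturbation of order at most $2m-2$ whose coefficients lie in a suitable non-quasianalytic Gevrey class. At order $2m-1$ they determine a generic such operator up to conjugation, once the boundary jet of the leading coefficient of $Q$ is known. The proof uses residues in a complex frequency in place of transport equations.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded domain with smooth boundary, and let $m\ge2$. We consider operators
$$
L=\Delta^m+Q(x,\partial),\qquad Q(x,\partial)=\sum_{|\alpha|\le 2m-1}a_\alpha(x)\partial^\alpha, \tag{1.1}
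$$
with complex coefficients. Replacing $\Delta^m$ by $(-\Delta)^m$ makes no difference. The Cauchy data set of $L$ is
$$
C_L=\{(u,\partial_\nu u,\dots,\partial_\nu^{2m-1}u)|_{\partial\Omega}\;:\;u\in H^{2m}(\Omega),\ Lu=0\},
$$
and we ask whether it determines $L$.

For $m=1$ this question goes back to Calderón [Cal80] and to Sylvester and Uhlmann [SU87]. Recent developments for second order equations include an announced solution of the smooth anisotropic problem [Ope26], and completeness of products of solutions in analytic backgrounds [BLU26].

For $m\ge2$, Krupchyk, Lassas and Uhlmann [KLU12, KLU14] recovered first order perturbations, and Bhattacharyya and Ghosh [BG19, BG22] recovered second order ones. Bhattacharyya, Krishnan and Sahoo [BKS21] reached order $m$, with partial data and an isotropy condition on the leading tensor. Local data and nonsmooth coefficients are treated in [BK24] and [BFG25]. In the plane, some terms of higher order and special form were determined in [BKP25]. For $n\ge3$, to our knowledge, the only results beyond order $m$ concern the linearization at $Q=0$. Sahoo and Salo [SS23] proved that it is injective up to order $2m-2$, and they left the nonlinear problem open.

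The order $m$ is a barrier for complex geometrical optics. If $\zeta\cdot\zeta=0$ and $|\zeta|=\tau$, then $\Delta^m$ acts on the amplitude of $e^{\zeta\cdot x}b(x)$ with size $\tau^m$, while a perturbation of order $r$ acts with size $\tau^r$. For $r>m$ the perturbation dominates, and the usual Carleman estimates and transport equations are unavailable.

In this article we solve the nonlinear problem beyond this barrier for Gevrey coefficients. We never compute the asymptotics of a solution of $Lu=0$. Instead we solve $Lu=e^{\eta\cdot x}$ with smooth dependence on $\eta\in\mathbb C^n$. The $\bar\eta$-derivatives of $u$ solve the homogeneous equation. By Stokes' theorem, suitable integrals of products of these derivatives can be evaluated far from the cone $\eta\cdot\eta=0$, where $Q$ is a small perturbation whatever its order. What remains is a residue, which can be analysed algebraically.

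Several ingredients have classical sources. Differentiation in a complex frequency comes from the $\bar\partial$ method of inverse scattering [NA84, BC85]. The residue is that of Grothendieck [GH78, Chapter 5]. Our Carleman estimate uses the circle argument of Malgrange and Ehrenpreis [Hör83, §7.3]. Gevrey regularity is a familiar remedy for multiple characteristics; see [Rod93], and [CK10] for unique continuation.

Section 2 states the results, and Sections 3 and 4 prove them. The residue identities and the algebra used there are established in Sections 5 and 6. Appendix A contains the Carleman estimate and the construction of special solutions.

## 2. Integral identity and main results

Let $L^t$ denote the transpose of $L$ for the bilinear pairing $\int uv\,dx$. Suppose that $C_{L_1}=C_{L_2}$, and put $q=L_1-L_2$. If $L_1u=0$, there is a solution of $L_2u_2=0$ with $u-u_2\in H_0^{2m}(\Omega)$. Integrating $L_2(u-u_2)=-qu$ against a solution of the transposed equation gives
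$$
\int_\Omega (qu)\,v\,dx=0\quad\text{whenever } u,v\in C^\infty(\overline\Omega),\ L_1u=0,\ L_2^tv=0. \tag{2.1}
$$

For $s>1$, let $G^s_c$ consist of all $f\in C_c^\infty(\mathbb R^n)$ such that $|\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!^s$ for some $C$ and all $\alpha$. This algebra contains cutoff functions with arbitrarily small support. We write $L\in\mathcal G^{r,s}$ if $Q$ has order at most $r$ and its coefficients are restrictions of functions in $G^s_c$. We then regard $L$ as an operator on $\mathbb R^n$. The class is closed under transposition. Throughout, we assume
$$
m\le r\le 2m-1,\qquad s>1,\qquad 2s(r-m)<r. \tag{2.2}
$$
Every such $r$ admits values of $s$. For $r=2m-2$ and $m\ge3$ the condition is $s<\frac{m-1}{m-2}$. For $r=2m-1$ it is $s<\frac{2m-1}{2m-2}$.

**Theorem 2.1.** *Let $L_1,L_2\in\mathcal G^{r,s}$ and $C_{L_1}=C_{L_2}$. If $r\le2m-2$, then $L_1=L_2$ in $\Omega$. The same holds for $r=2m-1$ if the coefficients of order $2m-1$ agree in $\Omega$.*

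There is no smallness, isotropy or boundary assumption here. By (2.1), Theorem 2.1 follows from the next result. For $L_1=L_2=\Delta^m$ and smooth $q$, that result is [SS23, Theorem 2.1].

**Theorem 2.2.** *Let $L_1,L_2\in\mathcal G^{r,s}$, and let $q=\sum_{|\alpha|\le2m-2}q_\alpha\partial^\alpha$ with $q_\alpha\in L^1(\Omega)$. If (2.1) holds, then $q=0$.*

At order $2m-1$ there is a gauge. If $\phi$ vanishes to infinite order on $\partial\Omega$, then $L$ and $e^{-\phi}Le^\phi$ have the same Cauchy data. We call
$$
a(x,z)=\sum_{|\alpha|=2m-1}a_\alpha(x)z^\alpha,\qquad z\in\mathbb C^n,
$$
the *leading form* of $Q$. Conjugation adds $2m(\nabla\phi\cdot z)(z\cdot z)^{m-1}$ to it.

**Definition 2.3.** A homogeneous polynomial of degree $2m-1$ is *nondegenerate* if it lies in none of the ideals $(z\cdot z,\,(\omega\cdot z)^2)$, $\omega\in\mathbb C^n\setminus\{0\}$.

This condition is unaffected by conjugation.

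**Theorem 2.4.** *Let $L_1,L_2\in\mathcal G^{2m-1,s}$ have leading forms $a_1,a_2$. Assume that $a_1(x,\cdot)$ is nondegenerate for every $x\in\overline\Omega$, and that $a_1-a_2$ vanishes to infinite order on $\partial\Omega$. If $C_{L_1}=C_{L_2}$, then*
$$
L_1=e^{-\phi}L_2e^{\phi}\quad\text{in }\Omega
$$
*for some $\phi\in C^\infty(\overline\Omega)$ whose gradient vanishes to infinite order on $\partial\Omega$. If $\partial\Omega$ is connected, one may take $\phi|_{\partial\Omega}=0$.*

**Remark 2.5.** Nondegeneracy on $\overline\Omega$ is an open condition. It is also dense: any leading form has this property after adding almost any constant form. If $n\ge4$, this remains true within real forms. See Section 6.3.

**Remark 2.6.** The role of nondegeneracy can be seen at $Q=0$. For $0\ne\psi\in C_c^\infty(\Omega)$, the iterated commutator
$$
q=\operatorname{ad}_\Delta^{2m-1}\psi=\sum_j(-1)^j\binom{2m-1}{j}\Delta^{2m-1-j}\,\psi\,\Delta^j
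$$
has order $2m-1$. Each term has $\Delta^m$ on one side, so (2.1) holds with $L_1=L_2=\Delta^m$. The leading form $(2z\cdot\nabla)^{2m-1}\psi$ is not divisible by $z\cdot z$, as one sees by Fourier transformation. Thus conjugation does not exhaust the kernel of the linearization at $Q=0$, contrary to Theorem 2.3(1) in the arXiv version of [SS23]. Nondegeneracy removes such directions. No result of [SS23] is used below.

**Remark 2.7.** We do not treat general $C^\infty$ coefficients, and we do not claim that the range of $s$ in (2.2) is optimal.

## 3. Proof of Theorem 2.2

### 3.1. Notation and two auxiliary results

A *frame* is a unitary basis $\omega_1,\dots,\omega_n$ of $\mathbb C^n$ in which $\omega_2$ is real. Frames form a compact set. We put $\omega=\overline{\omega_1}$. Every $k\in\mathbb C^n\setminus\{0\}$ equals $\tau\omega$ for some frame, with $\tau=|k|$. Indeed, since $n\ge3$, there is a real unit vector orthogonal to $\operatorname{Re}k$ and $\operatorname{Im}k$.

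Write $z=\sum w_j\omega_j$ and $w=(w_1,w_2,w'')$. Set
$$
p_1=z\cdot z,\qquad p_2=(z-\omega)\cdot(z-\omega),\qquad \ell=p_2-p_1 .
$$
Then $\omega\cdot z=w_1$, and
$$
p_1=w_2^2+(\text{a quadratic form in }w_1,w''),\qquad \ell=\omega\cdot\omega-2w_1. \tag{3.1}
$$
In particular, $K=\{|p_1|\le3,\ |p_2|\le3,\ |w''|\le1\}$ is bounded uniformly in the frame.

Fix $\chi\in C_c^\infty(\{t\in\mathbb C:|t|<3\})$ equal to $1$ for $|t|\le2$, and put $\chi_j=\chi(p_j)$. The index $\gamma=(h,w'')$ will range over
$$
h=p_1^ip_2^jw_2^\iota,\qquad 0\le i,j<m,\quad\iota\in\{0,1\},\qquad |w''|\le1.
$$
Let $f,P_1,P_2$ be polynomials with $|P_j-p_j^m|\le1$ on $K$. We define the *residue transform*
$$
R_\gamma[f;P_1,P_2]=\int_{\mathbb C^2}\frac{fh}{P_1P_2}\;\bar\partial\chi_1\wedge\bar\partial\chi_2\wedge dw_1\wedge dw_2, \tag{3.2}
$$
where $w''$ is fixed and $\bar\partial$ acts on $(w_1,w_2)$. The denominator does not vanish on the support of the form.

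We write $R^0_\gamma f$ when $P_j=p_j^m$. Given $L_1,L_2$ and large $\tau$, we write $R_\gamma^xf$ when
$$
P_1=p_1^m+\tau^{-1}a_1(x,z),\qquad P_2=p_2^m+\tau^{-1}a_2(x,z-\omega). \tag{3.3}
$$
For a fixed polynomial $f$, the function $x\mapsto\tau(R^x_\gamma f-R_\gamma^0f)$ is uniformly bounded in every $C^J$ norm.

Let $\mathcal P_d$ be the space of polynomials in $z$ of degree at most $d$, and let $|f|$ be the largest modulus of a coefficient of $f$. The next two statements are proved in Sections 5 and 6, respectively.

**Proposition 3.1.** *Let $L_1,L_2\in\mathcal G^{r,s}$ and let $B$ be an open ball. Let $q=\sum_{|\alpha|\le2m-1}q_\alpha\partial^\alpha$ have integrable coefficients with compact support in $B$. Suppose that $\int(qu)v\,dx=0$ for all $u,v\in C^\infty(\overline B)$ with $L_1u=L_2^tv=0$. Then there is $\tau_0\ge1$ such that, for $k=\tau\omega$ with $\tau\ge\tau_0$ and for all $\gamma$,*
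$$
\sum_\alpha\tau^{|\alpha|}\int q_\alpha(x)e^{k\cdot x}\big(R^x_\gamma(z^\alpha)+\tau^{-2}\rho_\alpha(x)\big)\,dx=0. \tag{3.4}
$$
*The functions $\rho_\alpha$ depend on $\tau$, $\gamma$ and the frame. They are bounded in every $C^J(\overline B)$ uniformly in these parameters.*

**Lemma 3.2.** *There is $C$ such that $|f|\le C\sup_\gamma|R^0_\gamma f|$ for all frames and all $f\in\mathcal P_{2m-2}$.*

### 3.2. Recovery of the coefficients

We allow terms of order $2m-1$ for the moment, since this will be useful in Section 4. Let $q$ have coefficients in $L^1(\Omega)$ and satisfy (2.1). Extend the coefficients by zero. Proposition 3.1 then applies in any ball containing $\overline\Omega$. Put
$$
\hat q_\alpha(k)=\int q_\alpha e^{k\cdot x}dx,\qquad
F(k)=\max_{|\alpha|\le2m-2}|k|^{|\alpha|}|\hat q_\alpha(k)|,\qquad
F_{\rm top}(k)=\max_{|\alpha|=2m-1}|\hat q_\alpha(k)|.
$$

**Step 1.** We claim that, for $|\operatorname{Re}k|\ge\tau_0$ and every $J$,
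$$
F(k)\le C_J\int_{\mathbb R^n}\frac{|k|^{-1}F(k+i\xi)+|k|^{2m-1}F_{\rm top}(k+i\xi)}{(1+|\xi|)^{J}}\,d\xi. \tag{3.5}
$$

Let $f=\sum_{|\alpha|\le2m-2}\tau^{|\alpha|}\hat q_\alpha(k)z^\alpha$, so that $|f|=F(k)$. By (3.4), $R^0_\gamma f$ is a sum of terms
$$
\tau^{|\alpha|-1}\int q_\alpha e^{k\cdot x}\psi_\alpha\,dx\quad(|\alpha|\le2m-2),\qquad
\tau^{2m-1}\int q_\alpha e^{k\cdot x}\psi_\alpha\,dx\quad(|\alpha|=2m-1),
$$
with $\psi_\alpha$ uniformly bounded in every $C^J(\overline B)$. Multiply $\psi_\alpha$ by a fixed cutoff equal to $1$ near $\overline\Omega$, and expand it in a Fourier integral. This gives
$$
\Big|\int q_\alpha e^{k\cdot x}\psi_\alpha\,dx\Big|\le C_J\int(1+|\xi|)^{-J}|\hat q_\alpha(k+i\xi)|\,d\xi .
$$
The ratio $|k+i\xi|/|k|$ and its inverse are both at most $1+|\xi|$. Hence Lemma 3.2 gives (3.5).

**Step 2.** Under the hypotheses of Theorem 2.2 we have $F_{\rm top}=0$. For $\mu\ge\tau_0$ put
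$$
N=\sup\{|k|^{2-2m}F(k):k\in\mu e_1+i\mathbb R^n\}.
$$
This is finite because $q_\alpha\in L^1$. Taking $J=2m+n$ in (3.5) gives $N\le C\mu^{-1}N$, with $C$ independent of $\mu$. Thus $N=0$ for large $\mu$. The Fourier transform of each $e^{\mu x_1}q_\alpha$ vanishes, so $q=0$. This proves Theorems 2.2 and 2.1. $\square$

**Lemma 3.3.** *Let $q$ have order at most $2m-1$, have coefficients in $L^1(\Omega)$, and satisfy (2.1). If the zero extensions of its coefficients of order $2m-1$ are smooth on $\mathbb R^n$, then so are those of all its coefficients.*

*Proof.* On $\tau_0e_1+i\mathbb R^n$ the function $F_{\rm top}$ decreases rapidly. For any real $d$, (3.5) therefore improves a bound $F=O(|k|^d)$ to $F=O(|k|^{d-1})$. Starting from $d=2m-2$, we find that $F$ decreases rapidly. $\square$

## 4. Proof of Theorem 2.4

On $\mathcal P_{2m-1}$ the transform $R^0$ has a kernel of dimension $m$. The following lemma, proved in Section 6, says that a nondegenerate perturbation leaves only the direction that comes from conjugation.

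**Lemma 4.1.** *Let $a$ be nondegenerate. There are $C,\delta>0$ with the following property. Let $0<\varepsilon<\delta$, and let $a_1,a_2$ be homogeneous of degree $2m-1$ with $|a_j-a|<\delta$. Put $P_1=p_1^m+\varepsilon a_1(z)$ and $P_2=p_2^m+\varepsilon a_2(z-\omega)$. Then, for all frames and all $f\in\mathcal P_{2m-1}$,*
$$
\min_{t\in\mathbb C}|f-t(P_2-P_1)|\le C\varepsilon^{-1}\sup_\gamma|R_\gamma[f;P_1,P_2]|.
$$

### 4.1. Gauge transformation

Let $q$ be the zero extension of $(L_1-L_2)|_\Omega$. By (2.1) and Lemma 3.3, its coefficients are smooth on $\mathbb R^n$. They satisfy Gevrey estimates in $\Omega$, so they belong to $G^s_c$. We may therefore choose the extension of $L_2$ to be $L_1-q$.

Write $x=(x_1,x')$. After a translation,
$$
\overline\Omega\subset\{x_1>T,\ |x'|<D\},\qquad T=D+1.
$$
Let $\alpha^*=(2m-1,0,\dots,0)$. Choose a Gevrey function $\chi_0$ of class $s$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Define
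$$
\phi(x)=-\frac{\chi_0(x_1)}{2m}\int_{x_1}^\infty q_{\alpha^*}(t,x')\,dt,\qquad
\tilde L_2=e^{-\phi}L_2e^\phi,\qquad \tilde q=L_1-\tilde L_2 .
$$
Then $\phi\in G_c^s$ and $\tilde L_2\in\mathcal G^{2m-1,s}$. Moreover,
$$
\operatorname{supp}\tilde q\subset\{x_1\ge0,\ |x'|\le D\},\qquad
\operatorname{supp}\tilde q_{\alpha^*}\subset\{0\le x_1\le1,\ |x'|\le D\}\subset\{|x|<T\}. \tag{4.1}
$$

The integral identity survives this change. Let $B$ be a ball containing $\overline\Omega$ and $\operatorname{supp}\phi$. Suppose that $L_1u=\tilde L_2^t\tilde v=0$ in $B$, and put $v=e^{-\phi}\tilde v$. Then $L_2^tv=0$, and
$$
\int_B(\tilde qu)\tilde v=-\int_BL_2(e^\phi u)\,v=\int_B(qu)v-\int_BL_2\big((e^\phi-1)u\big)v=0 .
$$
Thus Proposition 3.1 applies to $L_1,\tilde L_2,\tilde q$.

### 4.2. Completion of the proof

It suffices to show that $\tilde q=0$ in $\{|x|>T\}$, which is a neighbourhood of $\overline\Omega$. Indeed, this gives $L_1=\tilde L_2$ in $\Omega$. In the part of the neighbourhood outside $\Omega$ we have $L_1=L_2$, and comparison of leading forms gives $\nabla\phi=0$ there. If $\partial\Omega$ is connected, we subtract a constant from $\phi$.

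Suppose, to the contrary, that
$$
R_*:=\max\{|x|:x\in\operatorname{supp}\tilde q\}>T .
$$

**Step 1.** Let $x^*\in\operatorname{supp}\tilde q$ with $|x^*|=R_*$. We show that
$$
x_1^*>1,\qquad x^*\in\overline\Omega,\qquad a_1(x^*,\cdot)=\tilde a_2(x^*,\cdot), \tag{4.2}
$$
where $\tilde a_2$ is the leading form for $\tilde L_2$.

The first assertion follows from (4.1). The last follows by continuity, since $\tilde q=0$ for $|x|>R_*$.

If $x^*\notin\overline\Omega$, then $L_1=L_2$ and $\partial_1\phi=0$ in a small ball about $x^*$. In the part of this ball where $|x|>R_*$, the equality $\tilde q=0$ forces $\nabla\phi=0$. Every point sufficiently near $x^*$ is joined to that part by a short segment parallel to $e_1$. Hence $\nabla\phi=0$, and so $\tilde q=0$, near $x^*$. This contradicts $x^*\in\operatorname{supp}\tilde q$.

We now drop the tildes.

**Step 2.** We select a frequency by a maximum principle. For large $\mu$ set
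$$
N=\max_{k\in\mathbb C^n}\max_\alpha\,(1+|k|)^{|\alpha|+n+1}\,|\hat q_\alpha(k)|\,e^{-|\operatorname{Re}k|^2/4\mu}.
$$
Repeated integration by parts gives the Gevrey bound $|\hat q_\alpha(k)|\le Ce^{R_*|\operatorname{Re}k|-c|k|^{1/s}}$. The maximum is therefore attained, say at $k$. With $\tau=|k|$ and $y=\operatorname{Re}k/2\mu$, we get
$$
N\le C\exp\big(\mu R_*^2-\mu(|y|-R_*)^2-c'\tau^{1/s}\big). \tag{4.3}
$$
Fourier inversion on $2\mu x+i\mathbb R^n$ gives $|q_\alpha(x)|\le CNe^{-\mu|x|^2}$. This has two consequences:
$$
N\ge e^{\mu(R_*^2-o(1))},\qquad |q_\alpha(x)e^{k\cdot x}|\le CNe^{\mu|y|^2-\mu|x-y|^2}. \tag{4.4}
$$
Comparing the first with (4.3), we find that, as $\mu\to\infty$,
$$
|y|\to R_*,\qquad c\mu\le\tau\le\mu^s. \tag{4.5}
$$

The second bound in (4.4) and the choice of $k$ give
$$
N\le C\tau^{2m+n}Ne^{-\mu\operatorname{dist}(y,\operatorname{supp}q)^2}.
$$
Hence $\operatorname{dist}(y,\operatorname{supp}q)\to0$. Along a sequence of $\mu$, the points $y$ thus converge to a point $x^*$ as in Step 1.

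Define
$$
f(z)=\sum_\alpha\tau^{|\alpha|}\hat q_\alpha(k)z^\alpha,\qquad M=|f| .
$$
Then $M$ is positive and comparable to $\tau^{-n-1}Ne^{\mu|y|^2}$.

**Step 3.** We freeze the coefficients at $y$. For $\zeta\in\mathbb C^n$ with $|\zeta|\le\sqrt\mu$, the definition of $N$ gives
$$
|e^{-\zeta\cdot y}\hat q_\alpha(k+\zeta)|\le C\tau^{-|\alpha|}M .
$$
By Cauchy's inequalities,
$$
\tau^{|\alpha|}\Big|\int q_\alpha e^{k\cdot x}(x-y)^\beta dx\Big|\le C_\beta\,\mu^{-|\beta|/2}M .
$$
By (4.4) and (4.5), for a sufficiently large fixed $J$ we also have
$$
\tau^{|\alpha|}\int|q_\alpha e^{k\cdot x}|\,|x-y|^Jdx\le C\tau^{2m+n}\mu^{-J/2}M\le C\mu^{-1/2}M.
$$
Taylor's formula now gives, for any $\psi\in C^J(\overline B)$,
$$
\tau^{|\alpha|}\Big|\int q_\alpha e^{k\cdot x}\psi\,dx-\psi(y)\hat q_\alpha(k)\Big|\le C\mu^{-1/2}M\|\psi\|_{C^J}.
$$
Apply this in (3.4) to $\rho_\alpha$ and to $\tau(R_\gamma^x-R_\gamma^0)(z^\alpha)$. We obtain
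$$
\sup_\gamma|R^y_\gamma f|\le C(\tau^{-1}\mu^{-1/2}+\tau^{-2})M\le C\tau^{-1}\mu^{-1/2}M. \tag{4.6}
$$

**Step 4.** By (4.2), both $a_1(y,\cdot)$ and $a_2(y,\cdot)$ converge to the nondegenerate form $a_1(x^*,\cdot)$. Let $P_1,P_2$ be given by (3.3) at $x=y$. Lemma 4.1 with $\varepsilon=1/\tau$, together with (4.6), provides $t\in\mathbb C$ such that
$$
|f-t(P_2-P_1)|\le C\mu^{-1/2}M. \tag{4.7}
$$

We compare the coefficients of $z^{\alpha^*}$. In $P_2-P_1$ this coefficient is $\tau^{-1}(-2mk_1+O(1))$. Its modulus is at least $\mu/\tau$ for large $\mu$, because $\operatorname{Re}k_1=2\mu y_1>2\mu$. In $f$, by (4.1), (4.4) and (4.5), it is at most
$$
C\tau^{2m-1}e^{\mu|y|^2+\mu T^2}\le Ce^{-c\mu}M .
$$
Thus $|t|\le C\tau\mu^{-3/2}M$. Inserting this in (4.7) gives
$$
M\le C(\mu^{-1/2}+\mu^{s-3/2})M .
$$
Since $s<\frac{2m-1}{2m-2}\le\frac32$, this is impossible for large $\mu$. The theorem is proved. $\square$

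## 5. Residue transforms

### 5.1. Proof of Proposition 3.1

Apply Lemma A.3 to $L_1$ at the point $z$, and to $L_2^t$ at the point $\omega-z$. We obtain families $u_z,v_z\in C^\infty(\overline B)$, smooth for $z$ near $K$, with
$$
L_1u_z=e^{\tau z\cdot x},\qquad L_2^tv_z=e^{\tau(\omega-z)\cdot x}.
$$
The right sides are holomorphic in $z$. Hence the coefficients of the forms $\bar\partial u_z$ and $\bar\partial v_z$ solve the homogeneous equations.

Fix $\gamma=(h,w'')$. For a compactly supported $(0,2)$-form $\beta$, write
$$
\langle\beta\rangle=\int_{\mathbb C^2}\beta\wedge h\,dw_1\wedge dw_2 .
$$
Put $U=\partial_x^\alpha u_z(x)$ and $V=v_z(x)$, and define
$$
W_\alpha(x)=\langle\chi_1\chi_2\,\bar\partial U\wedge\bar\partial V\rangle .
$$
The hypothesis of the proposition and Fubini's theorem give
$$
\sum_\alpha\int q_\alpha W_\alpha\,dx=0. \tag{5.1}
$$

By Stokes' theorem, $\langle\cdot\rangle$ vanishes on each of the three forms
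$$
\bar\partial(\chi_1U)\wedge\bar\partial(\chi_2V),\qquad
\bar\partial\chi_1\wedge\bar\partial(\chi_2UV),\qquad
\bar\partial(\chi_1UV)\wedge\bar\partial\chi_2 .
$$
Subtracting the last two from the first, we get
$$
W_\alpha=\langle UV\,\bar\partial\chi_1\wedge\bar\partial\chi_2\rangle
+\langle\chi_2V\,\bar\partial\chi_1\wedge\bar\partial U\rangle
+\langle\chi_1U\,\bar\partial V\wedge\bar\partial\chi_2\rangle . \tag{5.2}
$$

On $\operatorname{supp}\bar\partial\chi_j$ we have $|p_j|\ge2$. By Lemma A.3(ii) and (iii), the last two terms of (5.2) are therefore
$$
e^{k\cdot x}\,O\big(e^{C\tau^\theta-c\tau^{1/s}}\big),\qquad\text{with }\theta<1/s .
$$
In the first term both factors are described by Lemma A.3(iii). The leading form for $L_2^t$ is $-a_2$, and $-a_2(x,\omega-z)=a_2(x,z-\omega)$. The two denominators are thus exactly (3.3), and
$$
W_\alpha=e^{k\cdot x}\tau^{|\alpha|-4m}\big(R^x_\gamma(z^\alpha)+O(\tau^{-2})\big).
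$$
All remainders are uniform in every $C^J(\overline B)$. Substitution in (5.1) proves (3.4). $\square$

### 5.2. The kernel

Let $I=(p_1^m,p_2^m)\subset\mathbb C[z]$.

**Lemma 5.1.** *The transforms $R_\gamma[\,\cdot\,;P_1,P_2]$ vanish on the ideal $(P_1,P_2)$. If $R_\gamma^0f=0$ for all $\gamma$, then $f\in I$.*

*Proof.* If $f=P_1g$, the integrand in (3.2) is the exterior derivative of the smooth compactly supported form
$$
\chi_1\,ghP_2^{-1}\,\bar\partial\chi_2\wedge dw_1\wedge dw_2 .
$$
Its integral is therefore zero. Multiples of $P_2$ are treated in the same way.

By (3.1), every polynomial has a unique expansion
$$
f=\sum f_{ij\iota}(w'')\,p_1^ip_2^jw_2^\iota,\qquad\iota\in\{0,1\}.
$$
First take $h=1$ in $R^0_\gamma f$. Terms even in $w_2$ contribute nothing, since $w_2\mapsto-w_2$ preserves $p_1,p_2$ and the orientation, and changes the sign of $dw_1\wedge dw_2$.

For fixed $w''$, the map $(w_1,w_2)\mapsto(p_1,p_2)$ is a two-sheeted branched covering of $\mathbb C^2$, and $dp_1\wedge dp_2=4w_2\,dw_1\wedge dw_2$. So $p_1^ip_2^jw_2$ contributes a fixed nonzero multiple of
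$$
\int_{\mathbb C}t^{i-m}\,\bar\partial\chi\wedge dt\;\cdot\int_{\mathbb C}t^{j-m}\,\bar\partial\chi\wedge dt .
$$
By Cauchy's formula this is nonzero exactly when $i=j=m-1$.

It follows that $h=p_1^ip_2^jw_2^\iota$ extracts a nonzero multiple of $f_{m-1-i,\,m-1-j,\,1-\iota}(w'')$. If all the transforms vanish, then $f_{ij\iota}=0$ for $i,j<m$, and so $f\in I$. $\square$

## 6. A decomposition of polynomials

### 6.1. Elements of low degree in the ideal

Let $\mathfrak e$ range over the monomials $w_2^\iota(w'')^\beta$ with $\iota\in\{0,1\}$, and put $\ell_0=-2w_1=-2\omega\cdot z$. By (3.1), both families
$$
\{p_1^i\ell^j\mathfrak e\},\qquad\{p_1^i\ell_0^j\mathfrak e\}
$$
are bases of $\mathbb C[z]$. The second consists of the leading homogeneous parts of the first.

Call $2i+j$ the *weight* of such a basis element. The degree of a combination of the first basis is then the largest value of $2i+j+\deg\mathfrak e$ that occurs in it. Let $\mathcal N$ be the span of those $p_1^i\ell^j\mathfrak e\in\mathcal P_{2m-1}$ whose weight is at most $2m-2$.

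**Lemma 6.1.**

*(a) We have $\mathcal N\cap I=0$. The leading homogeneous part of a nonzero element of $I$ involves only elements $p_1^i\ell_0^j\mathfrak e$ of weight at least $2m-1$.*

*(b) For $0\le j<m$ there are forms $X_j,Y_j$ of degree $j$ in $(p_1,\ell)$, with coefficients independent of the frame, such that the polynomials $g_j=X_jp_2^m-Y_jp_1^m$ satisfy*
$$
\mathcal P_{2m-1}=\mathcal N\oplus\mathbb Cg_0\oplus\dots\oplus\mathbb Cg_{m-1}.
$$
*Here $X_0=Y_0=1$. For $j\ge1$, with dots denoting terms of lower weight,*
$$
X_j=p_1^j+\cdots,\qquad Y_j-X_j=m\,p_1^{j-1}\ell+\cdots. \tag{6.1}
$$

*Proof.* We have $I=\bigoplus_{\mathfrak e}I_0\,\mathfrak e$, where $I_0$ is the ideal generated by $p_1^m$ and $(p_1+\ell)^m$ in $\mathbb C[p_1,\ell]$. It is homogeneous for the ordinary degree in $(p_1,\ell)$.

For $0\le j<m$, its elements of ordinary degree $m+j$ are
$$
p_1^{m+j}\big(X(t)t^m-Y(t)\big),\qquad t=1+\ell/p_1,\quad\deg X,\deg Y\le j .
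$$
The polynomial in parentheses has at most $2j+2$ monomials. By the Vandermonde determinant, unless it is zero it vanishes at $t=1$ to order at most $2j+1$. Hence a nonzero element of this degree contains a monomial $p_1^{m+j-i}\ell^i$ with $i\le2j+1$, which has weight at least $2m-1$. In ordinary degree $2m$ or more, every monomial has weight at least $2m$. So every nonzero element of $I_0$ contains a monomial of weight at least $2m-1$. This proves (a).

Vanishing to order $2j+1$ imposes $2j+1$ conditions on $2j+2$ coefficients, so it is achieved by a nonzero pair $(X,Y)$. The order is then exactly $2j+1$. The resulting $g_j$ is a nonzero multiple of $p_1^{m-1-j}\ell^{2j+1}$ plus an element of $\mathcal N$. These $m$ monomials are precisely the basis elements of $\mathcal P_{2m-1}$ outside $\mathcal N$. This gives the direct sum.

We have $X(1)=Y(1)$. This number is nonzero, since otherwise division by $t-1$ would contradict the bound on the order of vanishing for $j-1$. Normalize it to be $1$. For $j\ge1$ the derivative of $X(t)t^m-Y(t)$ also vanishes at $1$, so $Y'(1)-X'(1)=m$. This is (6.1). $\square$

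*Proof of Lemma 3.2.* Since $\mathcal P_{2m-2}\subset\mathcal N$, Lemmas 5.1 and 6.1 show that $\sup_\gamma|R_\gamma^0f|$ is a norm on $\mathcal P_{2m-2}$. It depends continuously on $f$ and the frame. The estimate follows by compactness. $\square$

The same argument gives this estimate for all $f\in\mathcal N$, since the basis of $\mathcal N$ depends continuously on the frame.

### 6.2. Proof of Lemma 4.1

We have
$$
X_jP_2-Y_jP_1=g_j+\varepsilon E_j,\qquad E_j=X_j\,a_2(z-\omega)-Y_j\,a_1(z). \tag{6.2}
$$
In particular $P_2-P_1=g_0+O(\varepsilon)$ in $\mathcal P_{2m-1}$. For small $\varepsilon$ it can replace $g_0$ in Lemma 6.1(b). By Lemma 5.1, adding a multiple of $P_2-P_1$ to $f$ changes neither side of the desired estimate.

Suppose that the lemma is false. Then there is a sequence along which $\varepsilon\to0$, $a_1,a_2\to a$, the frames converge, and
$$
f=f'+\sum_{j\ge1}c_jg_j,\qquad f'\in\mathcal N,\qquad |f'|+\sum_{j\ge1}|c_j|=1,\qquad
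\sup_\gamma|R_\gamma[f;P_1,P_2]|=o(\varepsilon).
$$
By (6.2) and Lemma 5.1,
$$
R_\gamma\Big[f'-\varepsilon\sum_{j\ge1}c_jE_j;\,P_1,P_2\Big]=o(\varepsilon). \tag{6.3}
$$
On polynomials of bounded degree these transforms differ from $R_\gamma^0$ by $O(\varepsilon)$. The estimate on $\mathcal N$ therefore gives $f'=O(\varepsilon)$.

Pass to a subsequence along which $f'/\varepsilon$ and the $c_j$ converge. The limits of the $c_j$ are not all zero. Divide (6.3) by $\varepsilon$ and take the limit. Keeping the same notation for the limits, Lemma 5.1 gives
$$
\sum_{j\ge1}c_jE_j\in I+\mathcal P_{2m-1},\qquad E_j=X_j\,a(z-\omega)-Y_j\,a(z). \tag{6.4}
$$

Let $j\ge1$ be the largest index with $c_j\neq0$. By (6.1), $E_j$ has degree at most $2m+2j-2$, and its homogeneous part of that degree is
$$
-p_1^{j-1}\big(m\,\ell_0\,a+p_1\,\omega\cdot\nabla a\big). \tag{6.5}
$$
This degree exceeds $2m-1$, and it exceeds the degrees of all $E_i$ with $i<j$. By (6.4), the polynomial (6.5) is either zero or the leading part of an element of $I$. By Lemma 6.1(a), it contains no basis element of weight at most $2m-2$.

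Since $j\le m-1$, the elements $p_1^{j-1}\ell_0\mathfrak e$ and $p_1^{j-1}\ell_0^2\mathfrak e$ have weight at most $2m-2$. Their coefficients in (6.5) are $-m$ times the coefficients of $\mathfrak e$ and $\ell_0\mathfrak e$ in $a$. The latter coefficients therefore vanish for every $\mathfrak e$. Thus $a\in(p_1,\ell_0^2)$, contrary to nondegeneracy. $\square$

### 6.3. Genericity

Among forms of degree $2m-1$, the ideal $(p_1,\ell_0^2)$ has a complement spanned by the elements $\mathfrak e$ and $\ell_0\mathfrak e$ of that degree. In each degree $d\ge2$ there are two monomials $\mathfrak e$ if $n=3$, and at least $n+1$ if $n\ge4$.

Now let $[\omega]$ range over $\mathbb{CP}^{n-1}$. The degenerate forms make up a closed algebraic set $Z$, of complex codimension at least $2$ if $n=3$ and at least $n+3$ if $n\ge4$. In both cases its real codimension exceeds $n$. For $n\ge4$ the same is true of its real points within the real forms.

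For a smooth leading form $a$, the set $\{b-a(x,\cdot):b\in Z,\ x\in\overline\Omega\}$ therefore has measure zero. This proves Remark 2.5.

## Appendix A. Construction of special solutions

Fix $L\in\mathcal G^{r,s}$, a ball $B$, and a larger ball $B_0=B(0,R_0)\supset\overline B$.

### A.1. An approximate inverse

Choose a cube containing $\overline{B_0}$ and the supports of the coefficients in its interior, and extend the coefficients periodically. For small $c_0>0$ they belong to the space $\mathcal A$ of Fourier series $f=\sum f_\kappa e^{i\kappa\cdot x}$ with
$$
\|f\|_{\mathcal A}=\sum_\kappa|f_\kappa|\,e^{c_0|\kappa|^{1/s}}<\infty .
$$
This is a Banach algebra, because $|\kappa|^{1/s}$ is subadditive. It embeds in every $C^J$.

For $\lambda\ge1$, let $\Pi$ be the projection onto the frequencies $|\kappa|\le\lambda$. There is $C_0$ such that
$$
\|Q(x,\eta+\partial)\Pi\|_{\mathcal A\to\mathcal A}\le C_0(|\eta|+\lambda)^r .
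$$
We call $\eta\in\mathbb C^n$ *$\lambda$-regular* if
$$
|\eta\cdot\eta|>4\lambda(|\eta|+\lambda),\qquad |\eta\cdot\eta|^m>2^{m+1}C_0(|\eta|+\lambda)^r. \tag{A.1}
$$

**Lemma A.1.** *On the set of $\lambda$-regular $\eta$ there are holomorphic $\mathcal A$-valued functions $b_\eta,d_\eta$ such that*
$$
L(e^{\eta\cdot x}b_\eta)=e^{\eta\cdot x}(1+d_\eta)\quad\text{in }B_0,
$$
$$
\|b_\eta\|_{\mathcal A}\le1,\qquad
\|b_\eta-(\eta\cdot\eta)^{-m}\|_{\mathcal A}\le\frac{C(|\eta|+\lambda)^r}{|\eta\cdot\eta|^{2m}},\qquad
\|d_\eta\|_{C^J}\le C_Je^{-c\lambda^{1/s}}.
$$

*Proof.* For $|\kappa|\le\lambda$, the first inequality in (A.1) gives $|(\eta+i\kappa)\cdot(\eta+i\kappa)|\ge\frac12|\eta\cdot\eta|$. Thus $\Delta_\eta^m=e^{-\eta\cdot x}\Delta^me^{\eta\cdot x}$ is invertible on $\Pi\mathcal A$. By the second inequality, $S=\Delta_\eta^{-m}\Pi Q(x,\eta+\partial)$ has norm less than $1/2$ on that space.

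Put $b_\eta=(1+S)^{-1}(\eta\cdot\eta)^{-m}$. The bounds for $b_\eta$ follow from the Neumann series. The equation holds with
$$
d_\eta=(1-\Pi)Q(x,\eta+\partial)b_\eta .
$$
This function has $\mathcal A$-norm at most $1$ and no frequencies with $|\kappa|\le\lambda$, which gives the last bound. $\square$

### A.2. Carleman estimate

Condition (2.2) says that $\frac{r-m}{m}\big(2-\frac1s\big)<\frac1s$. We can therefore fix $\sigma>\frac{r-m}{m}$ and $\theta$ with
$$
\sigma(2-1/s)<\theta<1/s .
$$

**Proposition A.2.** *For large $\tau$, all $\xi\in\mathbb R^n$ with $|\xi|\le\tau$, and all $\varphi\in C_c^\infty(B_0)$,*
$$
\|e^{\xi\cdot x}\varphi\|_{L^2}\le e^{C\tau^\theta}\|e^{\xi\cdot x}L^t\varphi\|_{L^2}.
$$

*Proof.* Put $\lambda=\tau^\sigma$ and $\mu=\tau^\theta$. Then $\lambda\le\mu\le\tau$ and $\lambda^2/\mu=o(\lambda^{1/s})$. Assume $\varphi\ne0$, and write
$$
M(\xi')=\|e^{\xi'\cdot x}\varphi\|_{L^2},\qquad M_1(\xi')=\|e^{\xi'\cdot x}L^t\varphi\|_{L^2}.
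$$
Both $\log M$ and, if $L^t\varphi\neq0$, $\log M_1$ are Lipschitz with constant $R_0$.

**Step 1.** Choose $\xi_0\in\mathbb R^n$ maximizing $M(\xi')e^{-|\xi'-\xi|^2/\mu}$. Then $M(\xi)\le M(\xi_0)$ and $|\xi_0-\xi|\le R_0\mu$. With $y=2(\xi_0-\xi)/\mu$ we have $|y|\le2R_0$, and
$$
M(\xi_0+\delta)\le M(\xi_0)\,e^{y\cdot\delta+|\delta|^2/\mu},\qquad\delta\in\mathbb R^n. \tag{A.2}
$$

**Step 2.** We surround each $\eta$ with $|\eta|\le C\tau$ by a circle of regular points. Choose $j$ with $|\eta_j|\ge|\eta|/\sqrt n$, and factor
$$
(\eta+te_j)\cdot(\eta+te_j)=(t-t_1)(t-t_2).
$$
Since $t_1+t_2=-2\eta_j$, one root has modulus at least $|\eta|/\sqrt n$.

Let $A=17(\sqrt n+2)$. Among the three radii $\varrho=A\lambda,\,4A\lambda,\,16A\lambda$ there is one for which neither $|t_i|$ lies in $(\varrho/2,2\varrho)$. For $|t|=\varrho$ and $\eta'=\eta+te_j$, we get
$$
|\eta'\cdot\eta'|\ge\tfrac14\varrho\max(\varrho,|\eta|/\sqrt n)>4\lambda(|\eta'|+\lambda).
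$$
Since $\sigma m>r-m$, the second condition in (A.1) follows for large $\tau$.

**Step 3.** Let $\hat\varphi(\eta)=\int\varphi\,e^{\eta\cdot x}dx$. At a regular point $\eta'$, pairing the equation of Lemma A.1 with $\varphi$ gives
$$
|\hat\varphi(\eta')|\le CM_1(\operatorname{Re}\eta')+Ce^{-c\lambda^{1/s}}M(\operatorname{Re}\eta').
$$
Let $\operatorname{Re}\eta=\xi_0$ and $|\eta|\le C\tau$. Apply the maximum principle to $e^{-ty_j}\hat\varphi(\eta+te_j)$ on the disc from Step 2. By (A.2),
$$
|\hat\varphi(\eta)|\le Ce^{C\lambda}M_1(\xi_0)+Ce^{C\lambda^2/\mu-c\lambda^{1/s}}M(\xi_0). \tag{A.3}
$$
The last coefficient is $O(\tau^{-J})$ for every $J$.

**Step 4.** Put $g=e^{\xi_0\cdot x}\varphi$. Then $e^{\xi_0\cdot x}L^t\varphi$ equals $\Delta^mg$ plus terms $c_\beta\partial^\beta g$ with $|\beta|<2m$ and $|c_\beta|\le C\tau^{2m-|\beta|}$. Interpolation gives
$$
\|\Delta^mg\|_{L^2}\le CM_1(\xi_0)+C\tau^{2m}M(\xi_0).
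$$
For a large fixed $C_1$, the part of $g$ with frequencies $|\kappa|>C_1\tau$ therefore has norm at most $\frac12M(\xi_0)+M_1(\xi_0)$.

For the remaining frequencies we use (A.3) and Plancherel's theorem. After absorbing the terms containing $M(\xi_0)$, we obtain $M(\xi_0)\le e^{C\lambda}M_1(\xi_0)$. Finally,
$$
M(\xi)\le M(\xi_0)\le e^{C\lambda+R_0^2\mu}M_1(\xi).\qquad\square
$$

By duality there are linear operators $G_\xi$ on $L^2(B_0)$ with
$$
LG_\xi f=f,\qquad\|e^{-\xi\cdot x}G_\xi f\|_{L^2}\le e^{C\tau^\theta}\|e^{-\xi\cdot x}f\|_{L^2}.
$$
Rescaling $\tau$, we may use them for $|\xi|\le A\tau$ with any fixed $A$.

Suppose that $|\eta|\le A\tau$ and $|\operatorname{Re}\eta-\xi|\le\sqrt n$. Interior elliptic estimates for $e^{-\eta\cdot x}Le^{\eta\cdot x}$ cost only powers of $\tau$. Hence
$$
\|e^{-\eta\cdot x}G_\xi(e^{\eta\cdot x}f)\|_{C^J(\overline B)}\le C_Je^{C\tau^\theta}\|f\|_{C^{J+n}(\overline{B_0})}. \tag{A.4}
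$$

### A.3. Solutions depending on a complex frequency

**Lemma A.3.** *Fix $A>0$. For large $\tau$ there is a smooth map $z\mapsto u_z\in C^\infty(\overline B)$, defined for $z\in\mathbb C^n$ with $|z|<A$, which has the following properties. Here $\eta=\tau z$, and all bounds hold in every $C^J(\overline B)$, uniformly in $z$.*

*(i) $Lu_z=e^{\eta\cdot x}$.*

*(ii) $e^{-\eta\cdot x}u_z$ and $e^{-\eta\cdot x}\partial_{\bar z}u_z$ are $O(e^{C\tau^\theta})$.*

*(iii) If $|z\cdot z|>1$, then $e^{-\eta\cdot x}\partial_{\bar z}u_z=O(e^{-c\tau^{1/s}})$, and for $|\alpha|\le2m-1$,*
$$
e^{-\eta\cdot x}\partial_x^\alpha u_z=\tau^{|\alpha|-2m}\Big(\frac{z^\alpha}{(z\cdot z)^m+\tau^{-1}a(x,z)}+O(\tau^{-2})\Big).
$$

*Proof.* We now take $\lambda=c_1\tau$, with $c_1>0$ small. Since $r<2m$, the point $\eta=\tau z$ is $\lambda$-regular whenever $|z|<A$, $|z\cdot z|>1/2$ and $\tau$ is large.

Let $\vartheta$ be a smooth function of $z\cdot z$, equal to $1$ for $|z\cdot z|\ge1$ and to $0$ for $|z\cdot z|\le2/3$. Choose $\psi\in C_c^\infty((-1,1)^n)$ whose integer translates sum to $1$. Define
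$$
u_z=\vartheta e^{\eta\cdot x}b_\eta+\sum_{\xi\in\mathbb Z^n}\psi(\operatorname{Re}\eta-\xi)\,G_\xi\big[e^{\eta\cdot x}(1-\vartheta-\vartheta d_\eta)\big].
$$
Property (i) follows from Lemma A.1. The functions $b_\eta,d_\eta$ and $e^{\eta\cdot x}$ are holomorphic in $z$, so $\partial_{\bar z}$ falls only on $\vartheta$ and $\psi$. Thus (A.4) gives (ii).

If $|z\cdot z|>1$, the expression in square brackets is $-e^{\eta\cdot x}d_\eta$. Since $\theta<1/s$, Lemma A.1 and (A.4) show that both $e^{-\eta\cdot x}u_z-b_\eta$ and $e^{-\eta\cdot x}\partial_{\bar z}u_z$ are $O(e^{-c\tau^{1/s}})$.

Lemma A.1 also gives $b_\eta=(\eta\cdot\eta)^{-m}+O(\tau^{-2m-1})$. All $x$-derivatives of $b_\eta$ of positive order are therefore $O(\tau^{-2m-1})$, and
$$
(\eta+\partial)^\alpha b_\eta=\eta^\alpha b_\eta+O(\tau^{|\alpha|-2m-2}).
$$
Using this in $L(x,\eta+\partial)b_\eta=1+d_\eta$, we find
$$
\tau^{2m}\big((z\cdot z)^m+\tau^{-1}a(x,z)\big)b_\eta=1+O(\tau^{-2}).
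$$
The last two formulas prove (iii). $\square$
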